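\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{Families of curves with reductions of $p$-rank 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
Mathematics Subject Classification : 11G20, 11G25, 14D07, 14H10
\end{center}

\section{Introduction}

Let $\pi:X\to C$ be a non-isotrivial semi-stable fibration of a proper smooth surface over a proper smooth curve. In characteristic 0 the Hodge bundle $\pi_*\omega_{X/C}$ is semi-positive. In characteristic $p$ it need not be \cite{MB}, and Jang \cite{J} showed that one of its Frobenius pullbacks has a quotient of negative degree whenever the generic fiber has $p$-rank 0. This has the following arithmetic consequence.

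\medskip\noindent
{\bf Theorem.} (Jang) If $\pi$ is defined over a number field and $C$ has genus at most 1, then only finitely many reductions of $\pi$ have generic $p$-rank 0.

\medskip
Now let $P$ be a geometrically irreducible non-closed point of the moduli space $\cM_{g,F}$ over a number field $F$. For almost all places $v$, that is, for all but finitely many, the closure of $P$ has a geometrically irreducible reduction. Denote its generic point by $P_v$. As a variant of Serre's conjecture on ordinary reduction, Jang asked whether $P_v$ always has nonzero $p$-rank for almost all $v$ \cite[Question 2.10]{J}. He proved this for $g=2$ and expected it in general.

In this paper we determine the places of $p$-rank 0 for a large class of points, and show that the expectation fails in every large genus. Let $E$ be a commutative semisimple algebra of endomorphisms, up to isogeny, of the Jacobian of the family attached to $P$. The local system of first cohomology groups is the sum of eigenspaces $V_\tau$, indexed by the homomorphisms $\tau:E\to\C$. We call $\tau$ \emph{holomorphic} if $V_\tau$ has pure type $(1,0)$, \emph{antiholomorphic} if it has pure type $(0,1)$, and \emph{moving} if it has no nonzero unitary subsystem. After enlarging $F$, almost every place $v$ has a Frobenius element $\sigma_v$ which permutes the $\tau$.

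\medskip\noindent
{\bf Theorem 1.} The following hold for almost all $v$.
\begin{itemize}
\item[(a)] If every cycle of $\sigma_v$ contains a holomorphic $\tau$, then $P_v$ has $p$-rank 0.
\item[(b)] If some cycle of $\sigma_v$ contains only moving or antiholomorphic $\tau$, then $P_v$ has nonzero $p$-rank.
\end{itemize}
In particular, if every $\tau$ is of one of the three kinds, the condition in (a) is necessary and sufficient.

\medskip
There is no restriction on the dimension or the genus of the base. An algebra $E$ as in the last sentence exists whenever the Jacobian is isogenous to the product of a constant CM abelian variety and a family satisfying Faltings' rigidity condition (Corollary 2.7). For such points, Jang's question becomes a finite computation with a Galois group. For $g\le 3$ we obtain a positive answer for all points (Corollary 2.8). In large genus the opposite happens.

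\medskip\noindent
{\bf Theorem 2.} There is a constant $c>0$ with the following property. For every $\varepsilon>0$ and every sufficiently large $g$, there is a geometrically irreducible point $P$ of $\cM_{g,\Q}$, of dimension at least $cg^{1/4}$, such that $P_p$ has $p$-rank 0 for a set of primes $p$ of density greater than $1-\varepsilon$.

\medskip
Density 1 is impossible, again by Corollary 2.7. We also find, up to finitely many exceptions, the places at which the Hodge bundle of an arbitrary semi-stable fibration stays nef. It is nef at almost all places if and only if its flat part has finite monodromy (Proposition 2.9).

Part (a) of Theorem 1 is a known obstruction. It underlies Bouw's bound for the $p$-rank of cyclic covers \cite{B} and the theory of $\mu$-ordinary abelian varieties \cite{Mo}. Through it, individual counterexamples to Jang's expectation can be read off from \cite{B} and \cite{LMPT}; see Remark 3.2. Our contributions are the converse (b), for families which need not be Hurwitz spaces or Shimura varieties, and the construction in all large genera. The proof of (b) is Jang's degree argument, carried out on one Frobenius cycle at a time. Flat parts with infinite monodromy were exhibited by Catanese and Dettweiler \cite{CD}, and the loss of nefness under reduction has been studied by Langer \cite{La}. For certain explicit hyperelliptic families, Zhu \cite{Z} has recently proved the stronger property of generic ordinarity at all large primes.

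We obtain no new case of Serre's conjecture for closed points. Remark 2.10 describes the non-closed points which Theorem 1 leaves undecided.

\section{Proof of Theorem 1.}

Throughout, $g\ge2$ and number fields are subfields of $\C$. Semi-stable fibrations are generically smooth and have smooth total space. The $p$-rank of $P_v$ does not change when $F$ is replaced by a finite extension and $v$ by a place above it. We make such extensions freely.

We may therefore choose a smooth geometrically connected quasi-projective variety $S$ over $F$ and a smooth proper family of curves over $S$ whose classifying map sends the generic point to $P$. For almost all $v$, the reduction $S_v$ is geometrically irreducible and its generic point maps to $P_v$. Let $J\to S$ be the Jacobian, and let $V$ be the local system on $S(\C)$ with fibers $H^1(J_s,\Q)$.

Let $E\subset\End(J)\otimes\Q$ be a commutative semisimple subalgebra containing the identity. Let $L\subset\C$ be the field generated by the images of all homomorphisms $\tau:E\to\C$. It is Galois over $\Q$, and we assume $L\subset F$. We have
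$$V\otimes\C=\bigoplus_\tau V_\tau ,$$
and each $V_\tau$ is a nonzero polarizable complex variation of Hodge structure.

\begin{defn}
We call $\tau$ \emph{unitary} if the monodromy group of $V_\tau$ is bounded, and \emph{moving} if no nonzero vector of $V_\tau$ has a bounded monodromy orbit. We call $\tau$ \emph{holomorphic} if $V_\tau^{0,1}=0$, and \emph{antiholomorphic} if $V_\tau^{1,0}=0$.
\end{defn}

Holomorphic and antiholomorphic $\tau$ are unitary, because the polarization is definite on $V_\tau$. None of these notions changes on passing to a subgroup of finite index in the fundamental group.

\begin{defn}
Let $v$ be a place of $F$ whose residue characteristic $p$ is unramified in $L$. Then $\sigma_v\in\Gal(L/\Q)$ is the element with $\sigma_v(x)\equiv x^p \pmod v$ for all $x\in\cO_L$. A \emph{cycle} of $\sigma_v$ is an orbit of the permutation $\tau\mapsto\sigma_v\circ\tau$.
\end{defn}

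By the Chebotarev theorem, every element of $\Gal(L/\Q)$ equals $\sigma_v$ for infinitely many $v$.

\subsection{Eigenspaces of the Hodge bundle}

There is a canonical choice of $E$. We use the following results of Deligne.
\begin{itemize}
\item[1.] The local system $V$ is semisimple. The algebra $\End(V)$ of its flat endomorphisms carries a Hodge structure of weight 0, and its rational classes of type $(0,0)$ are the endomorphisms of $J_\C$ up to isogeny \cite[4.1, 4.2, 4.4]{D1}.
\item[2.] Every irreducible constituent $U$ of $V\otimes\C$ carries a polarizable complex variation of Hodge structure, unique up to a shift of the types. As a variation, its isotypic component is $U\otimes W$, with $W$ a constant complex Hodge structure \cite[1.13]{D2}.
\end{itemize}
By the uniqueness in 2, an irreducible unitary constituent has only one Hodge type. We call $J$ \emph{rigid} if all of $\End(V)$ has type $(0,0)$. This is the condition introduced by Faltings \cite{Fa}.

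\begin{lem}
Let $Z$ be the center of $\End(V)$. After enlarging $F$, we have $Z\subset\End(J)\otimes\Q$, and $Z$ is a product of totally real fields and CM fields. For $E=Z$ the following hold.
\begin{itemize}
\item[(i)] Every $\tau$ is either unitary or moving. If $J$ is not isotrivial, some $\tau$ is moving.
\item[(ii)] If $\tau$ is unitary, the Hodge decomposition of $V_\tau$ is flat.
\item[(iii)] If $J$ is rigid, every unitary $\tau$ is holomorphic or antiholomorphic.
\end{itemize}
\end{lem}

\begin{proof}
The torus defining the Hodge structure of $\End(V)$ acts by algebra automorphisms. It is connected, so it acts trivially on the \'etale algebra $Z$. Thus $Z$ has type $(0,0)$ and consists of endomorphisms of $J_\C$ up to isogeny. These are defined over a finite extension of $F$. The Rosati involution preserves $Z$ and is positive, which gives the assertion on its factors.

The $V_\tau$ are the isotypic components $U\otimes W$. This proves the dichotomy in (i). If all $\tau$ are unitary, the monodromy group is bounded and preserves a lattice. It is then finite, and $J$ is isotrivial.

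When $U$ is unitary, the Hodge decomposition of $V_\tau$ comes from that of $W$, which proves (ii). If $J$ is rigid, then $\End(W)$ has type $(0,0)$, so $W$ has only one type. This proves (iii).
\end{proof}

Now let $E$ be arbitrary again. For the rest of this subsection, suppose that $S$ is a dense open subset of a proper smooth curve $C$, and that the family extends to a semi-stable fibration $\pi:X\to C$. Put
$$\omega=\pi_*\omega_{X/C},\qquad N=R^1\pi_*\cO_X,\qquad H=R^1\pi_*\big(\cO_X\overset{d}{\to}\omega_{X/C}\big).$$
There is an exact sequence of vector bundles
\begin{equation}\label{hodge}
0\to\omega\to H\to N\to0 .
\end{equation}
The bundle $H$ is the canonical extension of the Gauss--Manin connection, with nilpotent residues. Flat endomorphisms extend to it, so $E$ acts on \eqref{hodge}. Write $\omega_\tau$, $H_\tau$, $N_\tau$ for the eigenspaces. The residues on $H_\tau$ are nilpotent, so $\deg H_\tau=0$ and
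\begin{equation}\label{deg}
\deg N_\tau=-\deg\omega_\tau .
\end{equation}

\begin{lem}
If $\tau$ is moving, then $\omega_\tau$ is nonzero and ample.
\end{lem}

\begin{proof}
If $\omega_\tau$ were zero, $\tau$ would be antiholomorphic and hence unitary.

The second Fujita decomposition states that $\omega_\C=\mathcal A\oplus\mathcal U$, where $\mathcal A$ is ample and $\mathcal U$ is the bundle attached to a unitary subsystem of $V\otimes\C$ (\cite{CD}; see also \cite[\S2]{GST}). In particular, all Harder--Narasimhan slopes of $\omega_\tau$ are non-negative.

Suppose that $\omega_\tau$ is not ample. In characteristic 0, a bundle on a curve is ample exactly when all its slopes are positive \cite{H}. So $\omega_\tau$ has a nonzero semi-stable quotient $Q$ of degree 0. Since $\Hom(\mathcal A,Q)=0$, the projection $\mathcal U\to\omega_\tau$ is nonzero. This projection is induced by a flat endomorphism of $V\otimes\C$. Therefore $V_\tau$ contains a nonzero subsystem with bounded monodromy, which is a contradiction.
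\end{proof}

Let $\mathfrak o=E\cap\End(J)$. Choose an integer $M$ such that $\mathfrak o\otimes R=\prod_\tau R$ for $R=\cO_F[1/M]$, and such that $\pi$, the sequence \eqref{hodge} and the actions of $\mathfrak o$ extend over $R$. For a place $v\nmid M$, we use the same letters for the reductions of these objects over an algebraic closure of the residue field. Ranks and degrees of the eigenspaces do not change.

Let $F_C$ be the absolute Frobenius of the reduced base curve, and let $\lambda:F_C^*N\to N$ be induced by the Frobenius of $\cO_X$. Its iterates are denoted by $\lambda_n:F_C^{n*}N\to N$. The generic $p$-rank is 0 if and only if $\lambda_n=0$ for some $n$.

\begin{prop}
For every $\tau$ there is an exact sequence
\begin{equation}\label{conj}
0\to F_C^*N_\tau\to H_{\sigma_v\tau}\to F_C^*\omega_\tau\to0 ,
\end{equation}
and the composite $F_C^*N_\tau\to H_{\sigma_v\tau}\to N_{\sigma_v\tau}$ is the restriction of $\lambda$. Consequently $N_{\sigma_v\tau}/\lambda(F_C^*N_\tau)$ is a quotient of $F_C^*\omega_\tau$.
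\end{prop}

\begin{proof}
Let $\pi^p:X^p\to C$ be the base change of $\pi$ by $F_C$. Push the complex $\cO_X\to\omega_{X/C}$ forward to $X^p$ by the relative Frobenius. By the Cartier isomorphism for semi-stable curves (see \cite[\S2.1]{J}), its cohomology sheaves are $\cO_{X^p}$ and $\omega_{X^p/C}$. Since $R^2\pi^p_*\cO_{X^p}=0$ and $F_C$ is flat, we obtain an exact sequence
$$0\to F_C^*N\to H\to F_C^*\omega\to0 ,$$
in which the composite $F_C^*N\to H\to N$ is $\lambda$.

Over the smooth locus this is the conjugate filtration on the de Rham cohomology of the Jacobian. It is therefore $\mathfrak o$-equivariant there, and hence everywhere, because its terms are locally free. An element $\alpha\in\mathfrak o$ acts on $F_C^*N_\tau$ and $F_C^*\omega_\tau$ by $\tau(\alpha)^p\equiv\sigma_v\tau(\alpha)$. Taking eigenspaces gives \eqref{conj}. Finally,
$$N_{\sigma_v\tau}/\lambda(F_C^*N_\tau)=H_{\sigma_v\tau}/(\omega_{\sigma_v\tau}+F_C^*N_\tau),$$
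which is a quotient of $H_{\sigma_v\tau}/F_C^*N_\tau=F_C^*\omega_\tau$.
\end{proof}

A vector bundle on a curve in characteristic $p$ is \emph{nef} if every coherent quotient of every iterated Frobenius pullback has non-negative degree. Ample bundles are nef. For a set $\mathfrak c$ of homomorphisms $\tau$, write $\omega_{\mathfrak c}$, $H_{\mathfrak c}$, $N_{\mathfrak c}$ for the sums of the corresponding eigenspaces.

\begin{cor}
Let $\mathfrak c$ be a cycle of $\sigma_v$. If $\omega_{\mathfrak c}$ is nef and has positive degree, then $\lambda$ is not nilpotent on $N_{\mathfrak c}$.
\end{cor}

\begin{proof}
We follow the proof of \cite[Theorem 1]{J}. Let $I_n\subset N_{\mathfrak c}$ be the image of $F_C^{n*}N_{\mathfrak c}$ under $\lambda_n$, with $I_0=N_{\mathfrak c}$. Since $\lambda_{n+1}=\lambda_n\circ F_C^{n*}\lambda$, the sheaf $I_n/I_{n+1}$ is a quotient of $F_C^{n*}(I_0/I_1)$. By Proposition 2.5 it is then a quotient of $F_C^{(n+1)*}\omega_{\mathfrak c}$, so its degree is non-negative. If $I_n=0$ for some $n$, adding these degrees gives $\deg N_{\mathfrak c}\ge0$. This contradicts \eqref{deg}.
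\end{proof}

\subsection{Proof of the theorem}

\noindent
{\bf Theorem 1.} The following hold for almost all $v$.
\begin{itemize}
\item[(a)] If every cycle of $\sigma_v$ contains a holomorphic $\tau$, then $P_v$ has $p$-rank 0.
\item[(b)] If some cycle of $\sigma_v$ contains only moving or antiholomorphic $\tau$, then $P_v$ has nonzero $p$-rank.
\end{itemize}
In particular, if every $\tau$ is of one of the three kinds, the condition in (a) is necessary and sufficient.

\begin{proof}
(a) Let $Y$ be the geometric generic fiber over $S_v$. For almost all $v$, the space $H^1(Y,\cO_Y)$ is the sum of its $\tau$-eigenspaces, whose dimensions are the ranks of the $V_\tau^{0,1}$. The Frobenius is $p$-linear and commutes with $\mathfrak o$, so it maps the $\tau$-eigenspace to the $\sigma_v\tau$-eigenspace. Every cycle passes through a zero eigenspace. Hence the Frobenius is nilpotent.

(b) By the Lefschetz theorem for smooth quasi-projective varieties, there is a smooth connected curve in $S$, defined over a number field, whose fundamental group surjects onto that of $S(\C)$. Over a finite cover of this curve, the family has a semi-stable model $\pi:X\to C$. The monodromy group of $\pi$ has finite index in the original one, so each $\tau$ keeps its kind. The $p$-rank cannot increase under specialization. It therefore suffices to show that the reduction of $\pi$ has nonzero generic $p$-rank.

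Ampleness is an open condition on $\operatorname{Spec}R$. By Lemma 2.4, after discarding finitely many places, the reduction of $\omega_\tau$ is nonzero and ample for every moving $\tau$.

Let $\mathfrak c$ be a cycle as in (b). Its antiholomorphic members contribute nothing to $\omega_{\mathfrak c}$. If $\mathfrak c$ has a moving member, then $\omega_{\mathfrak c}$ is nonzero and ample, and Corollary 2.6 applies. Otherwise $\omega_{\mathfrak c}=0$. Then \eqref{hodge} and \eqref{conj} show that $\lambda:F_C^*N_{\mathfrak c}\to N_{\mathfrak c}$ is an isomorphism of nonzero bundles. In both cases $\lambda$ is not nilpotent.

Finally, if every $\tau$ is of one of the three kinds, the hypothesis of (b) is the negation of that of (a).
\end{proof}

\begin{cor}
Let $P$ be a geometrically irreducible non-closed point of $\cM_{g,F}$.
\begin{itemize}
\item[(i)] Take $E=Z$. Then $P_v$ has nonzero $p$-rank for almost all $v$ whose residue characteristic splits completely in $L$.
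\item[(ii)] Suppose that $J$ is isogenous to $J_0\times J_1$, where $J_0$ is constant with complex multiplication and $J_1$ is rigid. We allow $J_0=0$. Then $E$ can be chosen so that every $\tau$ is of one of the three kinds. For such an $E$, the point $P$ has infinitely many reductions of $p$-rank 0 if and only if some $\sigma\in\Gal(L/\Q)$ has a holomorphic $\tau$ in each of its cycles.
\end{itemize}
\end{cor}

\begin{proof}
(i) By the Torelli theorem $J$ is not isotrivial, so some $\tau$ is moving. When $\sigma_v=1$, this $\tau$ is a cycle by itself.

(ii) Let $E$ be the product of a CM algebra of degree $2\dim J_0$ acting on $J_0$ and the center $Z$ attached to $J_1$. The eigenspaces of the first factor have rank 1, so they have pure type. For the second factor apply Lemma 2.3, whose proof is valid for any polarized abelian scheme. The last assertion follows from Theorem 1 and the Chebotarev theorem.
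\end{proof}

\begin{cor}
If $g\le3$, then for every geometrically irreducible non-closed point $P$ of $\cM_{g,F}$, the $p$-rank of $P_v$ is nonzero for almost all $v$.
\end{cor}

\begin{proof}
Take $E=Z$, and let $Z_1$ be a field factor of $Z$ which has a moving embedding $\tau$. By Theorem 1(b), it suffices to show that all embeddings of $Z_1$ are moving. Suppose that one of them, $\tau'$, is unitary.

The eigenspaces belonging to $Z_1$ are Galois conjugate. Hence they have a common rank $d$, and their irreducible constituents have a common rank $e$, which divides $d$. A constituent of rank 1 has a single Hodge type and is unitary, so $e\ge2$. Also $d\,[Z_1:\Q]\le6$.

Since $\bar\tau$ is moving too, $Z_1$ is neither $\Q$ nor imaginary quadratic. Therefore $Z_1$ is totally real of degree 2 or 3, and $d\le3$. It follows that $d=e$. Thus $V_{\tau'}$ is irreducible and unitary, so it has a single Hodge type. On the other hand, $\tau'$ is real, so complex conjugation preserves $V_{\tau'}$ and interchanges its two types. This is a contradiction.
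\end{proof}

The same permutation controls semi-positivity. Here no rigidity is needed.

\begin{prop}
Let $\pi:X\to C$ be a semi-stable fibration over $F$. Take $E=Z$, and let $\mathfrak u$ be the set of unitary $\tau$. For almost all $v$, the reduction of $\pi_*\omega_{X/C}$ is nef if and only if $\sigma_v\mathfrak u=\mathfrak u$. In particular, it is nef for almost all $v$ if and only if the unitary part of $V\otimes\C$ has finite monodromy.
\end{prop}

\begin{proof}
For $\tau\in\mathfrak u$, the local monodromies of $V_\tau$ are unipotent and bounded, hence trivial. By Lemma 2.3(ii), the bundles $\omega_\tau$ and $N_\tau$ are unitary flat, so they are semi-stable of degree 0. The polarization gives $N_{\mathfrak u}\simeq\omega_{\mathfrak u}^\vee$. These properties of the bundles persist modulo almost all $v$, and so does the ampleness of $\omega_\tau$ for $\tau\notin\mathfrak u$. For such $v$, the bundle $\omega$ is nef if and only if all $F_C^{n*}\omega_{\mathfrak u}$ are semi-stable.

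Suppose that they are, and let $\tau\in\mathfrak u$. The outer terms of \eqref{conj} are semi-stable of degree 0, so $H_{\sigma_v\tau}$ is too. It cannot contain a nonzero ample subbundle. Hence $\sigma_v\tau\in\mathfrak u$.

Conversely, suppose that $\sigma_v\mathfrak u=\mathfrak u$. By \eqref{hodge}, $H_{\mathfrak u}$ is semi-stable of degree 0, and its set $\mathcal S$ of stable factors is that of $\omega_{\mathfrak u}\oplus N_{\mathfrak u}$. By \eqref{conj}, $F_C^*N_{\mathfrak u}$ is a subbundle of degree 0 of $H_{\mathfrak u}$, with quotient $F_C^*\omega_{\mathfrak u}$. Both are therefore semi-stable, with stable factors in $\mathcal S$. Pulling back Jordan--H\"older filtrations, we see that $F_C^*B$ is semi-stable with stable factors in $\mathcal S$ for every $B\in\mathcal S$. By induction, all $F_C^{n*}\omega_{\mathfrak u}$ are semi-stable.

By the Chebotarev theorem, nefness at almost all places now means that $\mathfrak u$ is stable under $\Gal(L/\Q)$. In that case the unitary part is defined over $\Q$. Its monodromy is bounded and preserves a lattice, so it is finite. Conversely, the Galois conjugates of a local system with finite monodromy are unitary.
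\end{proof}

\begin{rem}
Jang observed that his question has a positive answer when the flat part of the Hodge bundle is potentially trivial, because the reductions are then nef. Proposition 2.9 shows that this hypothesis is also necessary for almost all reductions to be nef.

For $E=Z$, Theorem 1 can be inconclusive only if some unitary $V_\tau$ has both Hodge types. A gap of this kind is to be expected. If $J$ has a constant elliptic factor without complex multiplication, then $P_v$ can have $p$-rank 0 only at supersingular places of that factor. This is a problem about a closed point.
\end{rem}

\section{Proof of Theorem 2.}

We use fiber products of three cyclic covers of $\P^1$ of prime degrees $\ell_1,\ell_2,\ell_3$. Their branch loci will be small enough to produce holomorphic eigenspaces. The overlaps of the branch loci will be used to adjust the genus.

\subsection{Choice of three primes}

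\begin{lem}
Let $0<\varepsilon<1$ and $K=2500$, and define $T>0$ by $2g=KT^4/6$. If $g$ is sufficiently large, there are primes $\ell_1,\ell_2\in[T,2T]$ and $\ell_3\in[KT,2KT]$, and non-negative integers $s,x_0,x_1,x_2,x_3$, with the following properties. Put $a_i=(\ell_i-1)/2$, $a=a_1a_2a_3$ and $n=\ell_1\ell_2\ell_3$.
\begin{itemize}
\item[(i)] $\ell_i\equiv3\pmod 8$, the $a_i$ are pairwise coprime, and $\varphi(a)/a>1-\varepsilon$.
\item[(ii)] $x_0+x_1+x_2+x_3<T/48\le s\le T/6+2$.
\item[(iii)] $2g=s(n-1)-(\ell_1\ell_2-1)x_0-\sum_{i=1}^3(\ell_i-1)x_i$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a large number $w$, to be chosen in terms of $\varepsilon$, and let $g\to\infty$. Let $\mathcal P(Y)$ be the set of primes $\ell\in[Y,2Y]$ such that $\ell\equiv3\pmod8$ and $\ell\equiv2\pmod r$ for every odd prime $r\le w$. This is one reduced residue class modulo a fixed integer $W$, so
$$|\mathcal P(Y)|\sim \frac{Y}{\varphi(W)\log Y}.$$
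We choose $(\ell_1,\ell_2,\ell_3)$ uniformly at random from $\mathcal P(T)\times\mathcal P(T)\times\mathcal P(KT)$.

\medskip
\emph{Step 1. Condition} (i). Every prime factor $r$ of $a_i$ exceeds $w$. For $w<r\le\sqrt T$, the Brun--Titchmarsh inequality \cite[Theorem 6.6]{IK} shows that $r$ divides $a_i$ with probability $O(1/r)$. The implied constant is absolute once $T$ is large in terms of $w$. For $r>\sqrt T$, counting all integers in the progression gives the bound $O_w((\log T)/r)$.

Summing over $r$, we find that two of the $a_i$ have a common factor with probability $O(1/w)+o(1)$. Likewise the mean of $\sum_{r\mid a}1/r$, the sum being over primes, is $O(1/w)+o(1)$. Since $\varphi(a)/a\ge1-\sum_{r\mid a}1/r$, condition (i) fails with probability $O(1/(\varepsilon w))+o(1)$. We fix $w$ so that this is eventually less than $1/(1000K)$.

\medskip
\emph{Step 2. Short relations.} Consider the lattice
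$$\Lambda=\{z\in\Z^3: a_1z_1+a_2z_2+a_3z_3=0\}.$$
If $a_1$ and $a_2$ are coprime, a nonzero $z\in\Lambda$ of length less than $\log T$ has $z_3\ne0$. It then determines $\ell_3$ from $\ell_1$ and $\ell_2$. There are only $O((\log T)^3)$ integer vectors of this length. So, apart from an event of probability $o(1)$, a triple satisfying (i) has no such vector in $\Lambda$.

For these triples $\Lambda$ has rank 2, covolume $O(T)$ and first minimum at least $\log T$. By Minkowski's second theorem, its second minimum is $O(T/\log T)$. Hence so is its covering radius.

\medskip
\emph{Step 3. Equidistribution.} We claim that $2g/(n-1)$ becomes equidistributed modulo 1. It differs from $2g/n$ by $O(T^{-2})$. Write $e(x)=e^{2\pi ix}$. Fix an integer $h\neq0$ and a value of $\ell_1$, and put $b=2gh/\ell_1$, so that $|b|\asymp T^3$. By Weyl's criterion it suffices to show that
$$\Sigma=\sum_{\ell_2\in\mathcal P(T)}\ \sum_{\ell_3\in\mathcal P(KT)}e\Big(\frac b{\ell_2\ell_3}\Big)$$
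is $O_h(T^{7/4})$, uniformly in $\ell_1$. By the Cauchy--Schwarz inequality,
$$|\Sigma|^2\ll T\sum_{\ell,\ell'\in\mathcal P(KT)}\Big|\sum_{T\le m\le2T}e\Big(\frac bm\Big(\frac1\ell-\frac1{\ell'}\Big)\Big)\Big| .$$
Let $\Delta=|\ell-\ell'|\ll T$. If $\Delta\ne0$, the phase has second derivative of size $\asymp\Delta/T^2$ in $m$. Van der Corput's second derivative estimate \cite[Corollary 8.13]{IK} bounds the inner sum by
$$O(\Delta^{1/2}+T\Delta^{-1/2})=O(T\Delta^{-1/2}).$$
Including the terms with $\Delta=0$, we get $|\Sigma|^2\ll T(T^2+T^{5/2})$. This proves the claim.

Put $s=\lceil 2g/(n-1)\rceil$ and $D=s(n-1)-2g$. By the claim, the inequalities
\begin{equation}\label{window}
\frac1{500K}\le\frac D{n-1}\le\frac1{250K}
\end{equation}
hold with probability $1/(500K)+o(1)$. We can therefore fix a triple which satisfies (i), \eqref{window} and the conclusion of Step 2. Since $KT^3\le n\le8KT^3$, we have $T/48\le s\le T/6+2$.

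\medskip
\emph{Step 4. The integers $x_i$.} The integer $D$ is even, and $D\asymp T^3$. Put
$$D_0=\frac T{500}\sum_{i=1}^3(\ell_i-1),\qquad x_0=\Big\lfloor\frac{D-D_0}{\ell_1\ell_2-1}\Big\rfloor,\qquad D_1=D-(\ell_1\ell_2-1)x_0 .$$
Since $D_0=O(T^2)$, \eqref{window} gives $0\le x_0\le(1+o(1))T/125$. The integer $D_1$ is even and $0\le D_1-D_0<4T^2$. The equation
$$\sum_{i=1}^3(\ell_i-1)x_i=D_1$$
has the real solution
$$\Big(\frac T{500},\ \frac T{500},\ \frac T{500}+\frac{D_1-D_0}{\ell_3-1}\Big),$$
whose last coordinate lies in $[T/500,\,T/250]$.

Because $\gcd(a_1,a_2)=1$ and $D_1$ is even, the integer solutions form a nonempty coset of $\Lambda$. By Step 2, one of them lies within $o(T)$ of the real solution. Its coordinates are positive, and
$$x_0+x_1+x_2+x_3\le\Big(\frac2{125}+o(1)\Big)T<\frac T{48}.$$
This gives (ii) and (iii).
\end{proof}

\subsection{Proof of the theorem}

\noindent
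{\bf Theorem 2.} There is a constant $c>0$ with the following property. For every $\varepsilon>0$ and every sufficiently large $g$, there is a geometrically irreducible point $P$ of $\cM_{g,\Q}$, of dimension at least $cg^{1/4}$, such that $P_p$ has $p$-rank 0 for a set of primes $p$ of density greater than $1-\varepsilon$.

\begin{proof}
We may assume $\varepsilon<1$. Take the integers of Lemma 3.1. Choose subsets $B_1,B_2,B_3$ of $\{0,\dots,s\}$ as follows:
\begin{itemize}
\item $x_0$ indices belong to $B_3$ only;
\item for each $i\in\{1,2,3\}$, exactly $x_i$ indices belong to the two sets other than $B_i$, but not to $B_i$;
\item the remaining indices belong to all three sets.
\end{itemize}
By (ii), there is at least one index of the last sort. For distinct $t_0,\dots,t_s$, let $Y_t$ be the smooth proper model of
$$y_i^{\ell_i}=\prod_{k\in B_i}(z-t_k),\qquad i=1,2,3 .$$
These curves are tame covers of the $z$-line with disjoint branch sections. They form a smooth proper family over the complement $S$ of the diagonals in $\mathbb A^{s+1}_{\Z[1/n]}$. Geometrically, each $Y_t$ is a connected cyclic cover of degree $n$.

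Put $m_i=|B_i|$. Then $0<m_i\le s+1<\ell_i$, so $\infty$ is totally ramified. The fiber over $t_k$ has $\prod_{i:\,k\notin B_i}\ell_i$ points. By the Riemann--Hurwitz formula, the genus $g'$ of $Y_t$ satisfies
$$2g'-2=-2n+(s+2)(n-1)-(\ell_1\ell_2-1)x_0-\sum_{i=1}^3(\ell_i-1)x_i .$$
By (iii), $g'=g$.

Let $P$ be the image of the generic point of $S_\Q$ in $\cM_{g,\Q}$. It is geometrically irreducible. A curve of genus $g$ has finitely many automorphisms, so $Y_t$ determines its $s+2$ branch points up to $\mathrm{PGL}_2$ and finitely many choices. Hence $P$ has dimension $s-1\ge T/48-1$. For large $g$ this is at least $cg^{1/4}$, with $c$ absolute.

It remains to compute $p$-ranks. Work over an algebraically closed field of characteristic $p\nmid n$. The direct image of $\cO_{Y_t}$ on $\P^1$ is a sum of line bundles $\mathcal L_j$, indexed by $j=(j_1,j_2,j_3)\in\prod_i\Z/\ell_i$. Here $\mathcal L_j$ is generically spanned by $y^j=y_1^{j_1}y_2^{j_2}y_3^{j_3}$. Thus
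$$H^1(Y_t,\cO_{Y_t})=\bigoplus_jH^1(\P^1,\mathcal L_j),$$
and the Frobenius maps the summand indexed by $j$ to the summand indexed by $pj$.

Suppose that $j\in\{0,1,2\}^3$ is nonzero. By (ii),
$$0<\sum_{i=1}^3\frac{j_im_i}{\ell_i}\le\Big(4+\frac2K\Big)\frac{s+1}T<1 .$$
Normalize valuations so that local parameters on $\P^1$ have order 1. Then $y^j$ has order in $[0,1)$ over every finite point, and order in $(-1,0)$ over $\infty$. So $\mathcal L_j$ is generated by $y^j$ on $\mathbb A^1$ and by $y^j/z$ at $\infty$, which means that $\mathcal L_j\simeq\cO(-1)$. Since $\mathcal L_0=\cO$, we conclude that
\begin{equation}\label{vanish}
H^1(\P^1,\mathcal L_j)=0\qquad\text{for all }j\in\{0,1,2\}^3 .
\end{equation}

By (i), the group $(\Z/n)^\times$ is isomorphic to $(\Z/2)^3\times\Z/a$, and $a$ is odd. By Dirichlet's theorem, the primes $p$ such that $p^2$ generates the subgroup of squares have density $\varphi(a)/a>1-\varepsilon$.

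Let $p$ be such a prime. Multiplication by a suitable power of $p$ multiplies the three coordinates of $j$ by any prescribed nonzero squares. Since $\ell_i\equiv3\pmod8$, the number 2 is not a square modulo $\ell_i$. Hence every orbit of $j\mapsto pj$ meets $\{0,1,2\}^3$. By \eqref{vanish}, the Frobenius is nilpotent on $H^1(Y_t,\cO_{Y_t})$. So every fiber in characteristic $p$ has $p$-rank 0. Apart from finitely many $p$, the generic one represents $P_p$.
\end{proof}

\begin{rem}
The same computation applies to $y^5=z(z-1)(z-t)$, which has genus 4. The spaces $H^1(\mathcal L_j)$ for $j=1,2,3,4$ have dimensions $0,1,1,2$. So all smooth fibers have $p$-rank 0 when $p\equiv2,3\pmod5$. This family and its Newton polygons appear in \cite{LMPT}. It shows that Corollary 2.8 does not extend to genus 4.
\end{rem}

\begin{cor}
For every $\varepsilon>0$ and every sufficiently large $g$, there is a curve of genus $g$ over $\Q$ whose reduction has $p$-rank 0 for a set of primes of density greater than $1-\varepsilon$. In particular, for these primes there is a smooth curve of genus $g$ and $p$-rank 0 over the prime field $\mathbb F_p$.
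\end{cor}

\begin{proof}
Take $t_k=k$ in the proof of Theorem 2.
\end{proof}

Jang's question thus has a positive answer for $g\le3$, and a negative answer for $g=4$ and for all large $g$. Finitely many genera remain.

\begin{question}
Does $\cM_g$ have, for every $g\ge4$, a geometrically irreducible non-closed point over some number field with infinitely many reductions of $p$-rank 0?
\end{question}

\end{document}
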